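# A short proof of uniform hyperbolicity for asymmetric lemon billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Hasselblatt proved that the billiard in a sufficiently asymmetric intersection of two discs has a uniformly hyperbolic return map. We give a short, self-contained proof, for the same section and the same cones. It removes their feasibility condition on the angle, lowers the required ratio of the radii from more than 300,000 to 12, and gives explicit constants.

## 1. Introduction

An *asymmetric lemon* is the intersection of two discs of radii $r<R$. Its boundary consists of two corners and two open circular arcs $\Gamma_r$ and $\Gamma_R$. We take $\Gamma_r$ to be a major arc, of angle $2\pi-2\zeta$.

A collision with $\Gamma_r$ has coordinates $(\phi,\theta)$. Here $\phi\in(\zeta,2\pi-\zeta)$ is the angular position, and $\theta\in(0,\pi)$ is the angle from the counterclockwise tangent to the outgoing velocity. Tangent vectors carry the norm $\|v\|^2=d\phi^2+d\theta^2$. A collision is *nonsingular* if its orbit never meets a corner.

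A *run* is a maximal sequence of consecutive collisions with one arc. Let $\hat M$ be the set of collisions with $\Gamma_r$ that are either the next to last or the only collision of their run. Let $\hat F$ be the first return map to $\hat M$. The *half-quadrant cone* is
$$\mathcal C=\{0\le d\theta/d\phi\le 1\}=\{(d\phi-d\theta)\,d\theta\ge0\}.$$

**Theorem.** *Suppose that*
$$0<\zeta<\frac\pi4,\qquad R\,\sin\Big(\frac\pi4-\zeta\Big)\ge 5r, \tag{H}$$
*and put $\varepsilon=\big(\frac{r\sin2\zeta}{10R}\big)^2$. For every nonsingular $x\in\hat M$ and every nonzero $v\in\mathcal C$:*

1. *$D_x\hat F\,v$ lies in the interior of $\mathcal C$;*
2. *$\|D_x\hat F^N v\|>\sqrt\varepsilon\,(1+2\varepsilon)^{N/2}\,\|v\|$ for all $N\ge0$.*

Since $\sin(\pi/4-\arctan\frac13)=1/\sqrt5$, hypothesis (H) holds for **every** $\zeta\in(0,\arctan\frac13)$ once $R\ge12r$.

### Previous results

Chen, Mohr, Zhang and Zhang [2] introduced these tables. Bunimovich, Zhang and Zhang [1] proved that the Lyapunov exponents are nonzero almost everywhere when $\zeta<\pi/6$ and $R$ is large. Jin and Zhang [5] extended this to all $\zeta<\pi/2$, with an explicit threshold for $R$ that is at least $r\max(1773.7,\,147/\sin^2\zeta)$. Neither result asserts uniform expansion.

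Fan and Hasselblatt [3, Theorem A] proved statement 1, and statement 2 with a bound $c\Lambda^N\|v\|$, where $c>0$ and $\Lambda>1$ depend on the table. Their proof of ergodicity [4] rests on this result. They assume the following.

- The angle satisfies $\zeta<\arctan\frac13$.
- The angle is *feasible*: $\pi/\zeta$ is not an integer, and a certain orbit of the limiting table $R=\infty$ gains a prescribed expansion before it meets a corner.
- The radius $R$ exceeds a recursively defined threshold $R_{\rm HF}(r,\zeta)\ge30000\,r/\sin^2\zeta$.

Theirs is the only earlier proof I know. It imports the cone estimates of [5] and bounds the expansion of wave fronts through a long analysis of cases. Some of these bounds are as low as $0.05$. The loss is then recovered by shadowing orbits of the limiting table, which is where feasibility is needed.

### What is new

The Theorem contains [3, Theorem A], and its proof uses no result of the papers above. There are two simplifications.

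First, we follow the direction of the velocity instead of wave-front curvatures and free paths. The derivative of a whole return, with any number of collisions, is then expressed by one polynomial $f(u,w)=kuw-u-w$. Its sign and size can be read off in a few lines.

Second, we measure vectors by the quadratic form
$$Q=\sin\theta\,(d\phi-d\theta)\,d\theta .$$
On $\mathcal C$ this form grows by a fixed factor at every return, so there is no loss to recover.

Deducing growth of a quadratic form from cone invariance and area preservation is a classical device of Wojtkowski [8]; see also [6, 7]. The idea of treating a nearly tangential visit to $\Gamma_R$ together with the neighbouring collisions on $\Gamma_r$ comes from [1, 5]. Our division into three cases follows [5], where identity (3) also appears. The section and the cone are those of [3].

## 2. The geometry of one return

Scale so that $r=1$. By (H), $R>5\sqrt2>7$. Parametrize the two circles by
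$$(\sin\phi,-\cos\phi)\qquad\text{and}\qquad(0,b)+R(\sin\Phi,-\cos\Phi).$$
The corners are at $\phi=\pm\zeta$ and $\Phi=\pm Z$, and $\Gamma_R=\{|\Phi|<Z\}$. Here
$$R\sin Z=\sin\zeta,\qquad b=R\cos Z-\cos\zeta .$$
The triangle inequality gives $b>R-1$, so $b/R>6/7$. Also $\sin Z<1/7$, so $Z<\pi/4$ and $\cos Z>0.98$. With $\delta=1-b/R$ we therefore have
$$\frac{\cos\zeta}{R}\le\delta<\frac17,\qquad \frac bR\cos Z>\frac56. \tag{1}$$

During a run the collision angle is constant. At each step, both the position and the direction of the velocity turn by twice that angle. Since the table is convex, the run continues exactly as long as this rotation keeps the position on the same arc.

One step before the first collision of a run, the rotation lands in the open arc of the circle that lies outside the table. Rotations are recurrent, so the run is finite. Hence $\hat F$ is defined and smooth near each nonsingular point of $\hat M$.

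Fix such a point $x=(\phi,\theta)$ and write $x'=\hat Fx=(\phi',\theta')$. Before reaching $x'$, the orbit makes, in this order:

- $i\in\{1,2\}$ collisions with $\Gamma_r$ at angle $\theta$, the first of which is $x$;
- $n\ge1$ collisions with $\Gamma_R$ at some angle $\Theta$;
- $j\ge0$ collisions with $\Gamma_r$ at angle $\theta'$.

The velocity arriving at $x$ has direction $\chi=\phi-\theta$, and the velocity arriving at $x'$ has direction $\chi'=\phi'-\theta'$. Let $\psi$ and $\psi'$ be the directions of the flights just before and just after the run on $\Gamma_R$. Then, modulo $2\pi$,
$$\psi=\chi+2i\theta,\qquad \psi'=\psi+2n\Theta,\qquad \chi'=\psi'+2j\theta'. \tag{2}$$
For a unit velocity of direction $\psi$, the angular momentum about $(0,b)$ exceeds that about the origin by $b\cos\psi$. Applied to these two flights, this gives
$$\cos\theta+b\cos\psi=R\cos\Theta=\cos\theta'+b\cos\psi'. \tag{3}$$
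Put
$$s=\sin\theta,\quad s'=\sin\theta',\quad S=R\sin\Theta,\quad a=-b\sin\psi,\quad a'=b\sin\psi'.$$
The differential of (3) is then
$$s\,d\theta-a\,d\psi=S\,d\Theta=s'\,d\theta'+a'\,d\psi'. \tag{4}$$

**Lemma 1.** *We have $a>|S-s|$ and $a'>|S-s'|$.*

*Proof.* On the line of the flight from $\Gamma_r$ to $\Gamma_R$, use the coordinate $X\mapsto X\cdot(\cos\psi,\sin\psi)$. The small disc cuts out the interval $[-s,s]$, and the large disc cuts out $[-a-S,-a+S]$. The flight starts at $-s$, which is interior to the large disc, so $a>s-S$. It ends at $S-a$, which is interior to the small disc, so $a>S-s$. Reversing time gives the claim for $a'$. ∎

**Lemma 2.**

- (a) *$nS\ge(\sin\zeta)/\pi$.*
- (b) *If $n=1$, then $\frac53S\le a+a'\le2(1-\delta)S$.*
- (c) *If $n\ge2$, then $S<1$, $\min(a,a')\ge\frac56S$ and $\max(a,a')\ge\frac53S$.*
- (d) *If $S<4$, then $i=2$ and $j\ge2$.*

*Proof.* The mirror symmetry of the table replaces $\Theta$ by $\pi-\Theta$ and preserves $i,n,j,S,a,a'$. So we may assume $\Theta\le\pi/2$.

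The $n$ positions on $\Gamma_R$ then form an arithmetic progression of step $2\Theta$ in $(-Z,Z)$, which cannot be extended within that interval in either direction. Its midpoint $m$ therefore satisfies
$$|m|+(n-1)\Theta<Z\le(n+1)\Theta-|m|. \tag{5}$$
In particular $|m|<\Theta$. We may take $\psi=m-n\Theta$ and $\psi'=m+n\Theta$, so
$$a=b\sin(n\Theta-m),\qquad a'=b\sin(n\Theta+m).$$

(a) By (5), $Z\le2n\Theta\le\pi n\sin\Theta$. Hence $\sin\zeta\le RZ\le\pi nS$.

(b) Here $a+a'=2(b/R)S\cos m$ with $|m|<Z$. Apply (1).

(c) By (5), $\Theta<Z$, so $S<\sin\zeta<1$. Moreover
$$\Theta<n\Theta-|m|,\qquad 2\Theta\le n\Theta+|m|<2Z<\pi/2.$$
Thus $\min(a,a')\ge b\sin\Theta=(b/R)S$ and $\max(a,a')\ge b\sin2\Theta\ge2(b/R)S\cos Z$. Apply (1).

(d) We have $\sin\Theta<4/7$, so $\Theta<\pi/4$ and $\Theta+Z<\pi/2$. Since $R\sin(\Theta+Z)\le S+\sin\zeta<5$, hypothesis (H) and (5) give
$$0<\psi'<\Theta+Z<\pi/4-\zeta.$$
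The line of the flight from $\Gamma_R$ to $\Gamma_r$ meets the small circle at the positions $\psi'-\theta'$ and $\psi'+\theta'$. The first lies outside the table and belongs to $(-\pi,\pi)$, so $|\psi'-\theta'|<\zeta$. Therefore
$$0<\psi'+\theta'<\psi'+7\theta'<8\psi'+7\zeta<2\pi-\zeta.$$
The position $\psi'+\theta'$ is on $\Gamma_r$, and hence so are $\psi'+3\theta'$, $\psi'+5\theta'$ and $\psi'+7\theta'$. The run containing $x'$ thus has at least four collisions, which means $j\ge2$. By time reversal the run containing $x$ also has at least four collisions, so $i=2$. ∎

## 3. The key estimate

Write tangent vectors at $x$ as $v=(\xi,\eta)$, where $\xi=d\chi$ and $\eta=d\theta$. Then
$$\mathcal C=\{\xi\eta\ge0\},\qquad Q(v)=s\,\xi\eta,\qquad\|v\|^2=(\xi+\eta)^2+\eta^2 .$$
Put $v'=D_x\hat F\,v$, so that $Q(v')=s'\,d\theta'\,d\chi'$.

**Proposition 3.** *If $\xi,\eta\ge0$ and $\xi+2i\eta=1$, then $Q(v')\ge\varepsilon$.*

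*Proof.* Define
$$k=\frac{2n}S,\qquad f(u,w)=kuw-u-w,$$
and let
$$u=a-s\eta\in\Big[a-\frac s{2i},\,a\Big].$$
Using (2) and (4) alternately, we find $d\psi=1$, then $S\,d\Theta=-u$, then $d\psi'=1-ku$, and finally
$$s'\,d\theta'=f(u,a'),\qquad d\chi'=1-ku+\frac{2j}{s'}\,f(u,a'). \tag{6}$$

We first record a bound for $n=1$. If $w\le a'$ and $u+w>0$, then $4uw\le(u+w)^2$ and Lemma 2(b) give
$$f(u,w)\le(u+w)\Big(\frac{u+w}{2S}-1\Big)\le-\delta\,(u+w). \tag{7}$$

**Suppose $S\ge4$.** Then $n=1$ by Lemma 2(c). By Lemma 1, $a'>0$ and
$$u\ge a-\tfrac12>S-\tfrac32\ge\tfrac58S.$$
So $1-ku<-\frac14$, and (7) gives $f(u,a')\le-\delta$. By (6), $s'\,d\theta'\le-\delta$ and $d\chi'<-\frac14$. Using (1), we get $Q(v')\ge\delta/4\ge\delta^2\ge\varepsilon$.

**Suppose $S<4$.** Then $i=2$ and $j\ge2$ by Lemma 2(d). Since $f(u,a'-t)=f(u,a')+t(1-ku)$, formula (6) gives
$$Q(v')=\frac{2j}{s'}\,f(u,a')\,f\Big(u,\,a'-\frac{s'}{2j}\Big). \tag{8}$$
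Let $w$ be either $a'$ or $a'-s'/(2j)$. By Lemma 1,
$$u\ge a-\frac s4>\frac{3a-S}4,\qquad w\ge a'-\frac{s'}4>\frac{3a'-S}4 .$$

- If $n=1$, Lemma 2(b) gives $u+w\ge\frac34S$. By (7),
$$f(u,w)\le-\tfrac34\delta S.$$
- If $n\ge2$, Lemma 2(c) shows that $u$ and $w$ are both at least $\frac38S$, and one of them is at least $S$. The function $f$ is symmetric, and it increases in each variable when both exceed $1/k$. Since $1/k\le S/4$,
$$f(u,w)\ge f\big(\tfrac38S,S\big)=\Big(\frac{3n}4-\frac{11}8\Big)S\ge\frac{nS}{16}.$$

In either case the two values of $f$ in (8) have the same sign. Since $\delta<1/7$, each has absolute value at least $\delta nS/3$, which is at least $\delta\sin\zeta/10$ by Lemma 2(a). As $2j/s'\ge4$, we conclude from (1) that
$$Q(v')\ge\Big(\frac{\delta\sin\zeta}5\Big)^2\ge\Big(\frac{\sin\zeta\cos\zeta}{5R}\Big)^2=\varepsilon. \qquad ∎$$

## 4. Proof of the Theorem

Write the derivative of $\hat F$ at $x$ as
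$$d\chi'=A\xi+B\eta,\qquad s'\,d\theta'=C\xi+D\eta .$$
Equations (2) and (4) give preservation of area:
$$d\chi\wedge s\,d\theta=d\psi\wedge S\,d\Theta=d\psi'\wedge S\,d\Theta=d\chi'\wedge s'\,d\theta'.$$
Thus $AD-BC=s$.

By Proposition 3, $(A\xi+B\eta)(C\xi+D\eta)\ge\varepsilon$ on the segment from $(1,0)$ to $(0,\frac1{2i})$. Neither factor vanishes on this segment and their product is positive, so $A,B,C,D$ all have the same sign. In particular $BC>0$. The endpoints of the segment give $AC\ge\varepsilon$ and $BD\ge4\varepsilon$. Hence, for every $v\in\mathcal C$,
$$
\begin{aligned}
Q(v')&=AC\,\xi^2+BD\,\eta^2+(s+2BC)\,\xi\eta\\
&\ge Q(v)+\varepsilon(\xi^2+4\eta^2)\\
&\ge Q(v)+\tfrac\varepsilon2\|v\|^2 .
\end{aligned} \tag{9}
$$
If $v\ne0$, then $Q(v')>0$, so $v'$ is interior to $\mathcal C$. This proves statement 1.

On $\mathcal C$ we have $\|v\|^2\ge4\xi\eta\ge4Q(v)$, so (9) also gives $Q(v')\ge(1+2\varepsilon)Q(v)$. Put $v_N=D_x\hat F^Nv$. For $N\ge1$ and $v\ne0$,
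$$
\begin{aligned}
\|v_N\|^2\ge4Q(v_N)&\ge4(1+2\varepsilon)^{N-1}Q(v_1)\\
&\ge2\varepsilon(1+2\varepsilon)^{N-1}\|v\|^2>\varepsilon(1+2\varepsilon)^N\|v\|^2,
\end{aligned}
$$
because $\varepsilon<\frac12$. The case $N=0$ is trivial. This proves statement 2. ∎

**Remark (the bound $\pi/4$ is sharp).** Statement 1 fails for $\pi/4<\zeta<\pi/3$ and all large $R$. To see this, take $n=2$, $\Theta=Z/2$ and $m=-0.9\,\Theta$, which satisfy (5) strictly. As $R\to\infty$, we have $\psi'\to0$ and $\theta'\to\zeta$, and
$$(S,a,a',s')\to(0.5,\,1.45,\,0.55,\,1)\sin\zeta .$$
The next run has exactly three collisions, near $\zeta$, $3\zeta$ and $5\zeta$, so $j=1$. Formula (6) does not depend on (H). For $(\xi,\eta)=(1,0)$ it gives $d\theta'\to4.38$ and $d\chi'\to-1.84$. So $v'\notin\mathcal C$ for large $R$, and the same holds at nearby nonsingular points.

## References

1. L. Bunimovich, H.-K. Zhang and P. Zhang, *On another edge of defocusing: hyperbolicity of asymmetric lemon billiards*, Comm. Math. Phys. 341 (2016); arXiv:1412.0173.
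2. J. Chen, L. Mohr, H.-K. Zhang and P. Zhang, *Ergodicity of the generalized lemon billiards*, Chaos 23 (2013).
3. W. Fan and B. Hasselblatt, *Uniformly hyperbolic strictly convex billiards*, arXiv:2610.26441 (2026). An earlier version of the argument is in *Ergodicity of asymmetric lemon billiards*, arXiv:2510.04948.
4. W. Fan and B. Hasselblatt, *Strictly convex ergodic billiards*, arXiv:2610.28247 (2026); see also Math. Res. Rep. 7 (2026), 71–79.
5. X. Jin and P. Zhang, *Hyperbolicity of asymmetric lemon billiards*, Nonlinearity 34 (2021); arXiv:1902.08130.
6. C. Liverani and M. Wojtkowski, *Ergodicity in Hamiltonian systems*, Dynamics Reported 4 (1995).
7. R. Markarian, *Billiards with Pesin region of measure one*, Comm. Math. Phys. 118 (1988).
8. M. Wojtkowski, *Invariant families of cones and Lyapunov exponents*, Ergodic Theory Dynam. Systems 5 (1985).
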